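# Bisimilarity Distances Require Quadratic Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bisimilarity of Markov chains can be decided in almost linear time, whereas the algorithms for the bisimilarity distance work on pairs of states. On-the-fly algorithms try to avoid this quadratic cost when only one distance is wanted. We show that, in the worst case, the cost cannot be avoided, even on chains with constant out-degree and a constant number of labels.

Our first result uses no complexity assumption. For every discount factor, no deterministic random access machine can compare the distance between two given states of an $n$-state chain with a certain fixed rational number in time $O(n^{2-\varepsilon})$.

Our second result shows that approximation does not help. Under the Strong Exponential Time Hypothesis, approximating one distance within a factor $2^{n^\alpha}$ requires time $n^{2-2\alpha-o(1)}$, even for randomized algorithms. Without discount, the same time is needed to tell a distance below $2^{-n^\alpha}$ from one above $1-2^{-n^\alpha}$. With discount, plain iteration over all pairs has the optimal exponent for inverse polynomial additive error.

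## Introduction

Continuous-time Markov chains (CTMCs) arising in applications are often very large and sparse. Probabilistic bisimilarity [LS91] is useful for such models because it is cheap: partition refinement computes it in time $O(m\log n)$ on a chain with $n$ states and $m$ transitions [DHS03]. It is, however, destroyed by arbitrarily small changes of the probabilities. The bisimilarity distance [DGJP04, BW01] addresses this by measuring how far two states are from being bisimilar.

Chen, van Breugel, and Worrell [CBW12] proved that the distance can be computed in polynomial time, and that the problem is P-hard. Bacci, Bacci, Larsen, and Mardare [BBLM17] extended the distance to CTMCs and gave an *on-the-fly* algorithm, which explores only the pairs of states demanded by a query. Tang and van Breugel showed that the underlying policy iteration can take exponential time [TB16], and gave a quadratic algorithm for deciding distance one [TB18]. Further algorithms come from optimal transport [CJN+24]. These works leave a basic question unanswered: can a single distance be computed, or at least estimated, about as fast as bisimilarity?

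In this paper we answer the question negatively. The following bounds hold for chains with constant out-degree, constantly many labels, and unit exit rates, so they also apply to discrete-time chains.

* Every problem solvable in quadratic time reduces, in quasilinear time, to comparing one distance with a constant. Hence no deterministic algorithm computes one distance in time $O(n^{2-\varepsilon})$ (Theorem 3.7).
* Under the Orthogonal Vectors Hypothesis, which follows from the Strong Exponential Time Hypothesis (SETH), no randomized algorithm approximates one distance within a factor $2^{n^\alpha}$ in time $O(n^{2-2\alpha-\varepsilon})$. In particular, truly subquadratic time allows no polynomial approximation factor and, without discount, no constant additive error below $1/2$ (Theorem 4.3).

Both results rest on one construction. Given two chains with an arbitrary $0/1$ cost on pairs of colours, it *multiplies* a given distance by an affine function of the optimal cost of coupling the chains. Stacking copies raises a small gap to a high power. This avoids the obstacle that the triangle inequality poses to large hardness factors for closest pair problems [Rub18]. The remaining task is to make a coupling of two chains of size about $n$ verify a computation of size $n^2$, although neither chain can see the state of the other.

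Several ingredients come from earlier work. Unconditional polynomial lower bounds through hierarchy theorems go back to pebble games [AIK84] and automata intersection [SW15]. A quadratic bound for pushdown reachability on multitape Turing machines appears in [BM26]. For random access machines we use the idea of simulating memory by cyclic circuits, due to Heath, Kolesnikov, and Ostrovsky [HKO23], together with the single-access memory and radix routing of Heath [Hea23]. We prove the version that we need, since its wiring must be split between two chains.

The approximation bound uses the sum-check protocol [LFKN92]. Algebraic protocols were used in fine-grained complexity in [Wil16, ARW17, CGL+19]. Ben Daniel [BD26a] lets a coupling play a prover by means of additive shares, obtaining PSPACE-hardness for succinctly described processes, and we use the same encoding of messages. Nested constructions that scale a distance by a fixed factor occur in [BD26b]. For ordinary optimal transport, Rohatgi [Roh19] proved conditional quadratic bounds for the exact value and for finding a $(1+n^{-\delta})$-approximate matching. We are not aware of an earlier superlinear lower bound, valid for all algorithms, for the bisimilarity distance of explicitly given Markov chains.

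*Synopsis:* Section 1 fixes the definitions and the machine model. Section 2 introduces transport games and embeds them into the distance. The unconditional bound is proved in Section 3, and the hardness of approximation in Section 4. Section 5 concludes.

## 1. Continuous-time Markov Chains and Bisimilarity Pseudometrics

We write $\mathcal D(S)$ for the probability distributions on a finite set $S$, and $[r]$ for $\{1,\dots,r\}$. Logarithms are binary. A *coupling* of $\mu$ and $\nu$ is a joint distribution with these marginals. For a real function $d$ on pairs, let
$$\mathcal K_d(\mu,\nu)=\min\Big\{\sum_{u,v}d(u,v)\,\omega(u,v)\ \Big|\ \omega\text{ is a coupling of }\mu\text{ and }\nu\Big\}.$$
Throughout, the *discount factor* $\lambda\in(0,1]$ is a fixed rational number.

**Definition 1.1 (Bisimilarity distance [BBLM17]).** A CTMC $\mathcal M=(S,A,\tau,\rho,\ell)$ has a finite set $S$ of states, absorbing states $A\subseteq S$, transitions $\tau\colon S\setminus A\to\mathcal D(S)$, exit rates $\rho\colon S\setminus A\to\mathbb R_{>0}$, and a labelling $\ell$ with values in a $1$-bounded metric space $(L,d_L)$.

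For $d\colon S\times S\to[0,1]$, let $\Delta_\lambda(d)(s,t)$ be $1$ if exactly one of $s,t$ is absorbing, $d_L(\ell(s),\ell(t))$ if both are, and otherwise
$$\max\Big\{d_L(\ell(s),\ell(t)),\ \lambda\big(\mathcal E(s,t)+(1-\mathcal E(s,t))\,\mathcal K_d(\tau(s),\tau(t))\big)\Big\}.$$
Here $\mathcal E(s,t)$ is the total variation distance between the exponential distributions of rates $\rho(s)$ and $\rho(t)$. The *bisimilarity distance* $\delta_\lambda$ is the least fixed point of $\Delta_\lambda$.

The function $\delta_\lambda$ is a pseudometric. Its values on a set of states closed under transitions do not depend on the rest of the chain. We only need chains of a restricted kind.

**Definition 1.2 (Simple CTMC).** A CTMC is *$q$-simple* if all exit rates are $1$, there are at most $q$ labels, $d_L$ is the discrete metric, and all transition probabilities are multiples of $1/q$.

A $q$-simple CTMC has out-degree at most $q$, and is given by adjacency lists. Differently labelled states have distance $1$, and equally labelled non-absorbing states satisfy $\delta_\lambda(s,t)=\lambda\,\mathcal K_{\delta_\lambda}(\tau(s),\tau(t))$.

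**Lemma 1.3.** *In a simple CTMC, let $\mu=\sum_i p_i\mu_i$ and $\nu=\sum_i p_i\nu_i$, where $\mu_i,\nu_i$ are distributions on the states with label $l_i$ and the $l_i$ are distinct. Then $\mathcal K_{\delta_\lambda}(\mu,\nu)=\sum_i p_i\,\mathcal K_{\delta_\lambda}(\mu_i,\nu_i)$.*

*Proof.* The right-hand side is the least cost of a coupling that only pairs equal labels. Given any coupling, remove the mass on pairs with different labels, which has cost $1$ per unit. The two marginals of the removed part give the same mass to each label. They can therefore be recoupled within labels, at cost at most $1$ per unit. ∎

### 1.1. The Model of Computation

We use the word RAM. A program has a constant number of registers. On inputs of $n$ bits its word length $w$ is a constant multiple of $\lceil\log n\rceil$, where the constant may depend on the program. The memory has $2^w$ cells, initially zero apart from the input. The instructions are loads, stores, jumps, and any fixed finite set of word operations computable in time polynomial in $w$, including the usual arithmetic.

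We use the time hierarchy theorem [CR73] in the following form.

**Fact 1.4.** *Some language is decidable in deterministic time $O(n^2)$ but, for every $\varepsilon>0$, not in deterministic time $O(n^{2-\varepsilon})$.*

The usual proof applies to this model. Read a program and its word-length constant from a prefix of the input. Simulate it on the whole input, keeping its memory in a trie, and reverse its answer. Stop after $n^2$ steps of the simulator. For each fixed program the overhead is polylogarithmic.

## 2. Transport Games

The following optimal coupling problem is easier to program than the distance, since its cost need not satisfy the triangle inequality. Put $\gamma=\lambda/2$.

**Definition 2.1 (Transport game).** A *transport game* $\mathcal G$ of type $(r,q)$, where $q\ge2$, consists of:

* two Markov chains $P\colon X\to\mathcal D(X)$ and $Q\colon Y\to\mathcal D(Y)$ on disjoint finite sets, with initial states $x_0,y_0$ and probabilities that are multiples of $1/q$;
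* a colouring $\kappa\colon X\cup Y\to[r]$ and a cost $c\colon[r]^2\to\{0,1\}$.

We write $c(x,y)$ for $c(\kappa(x),\kappa(y))$, and $|\mathcal G|$ for $|X|+|Y|$. The function $v\colon X\times Y\to\mathbb R_{\geq0}$ is the solution of
$$v(x,y)=c(x,y)+\gamma\,\mathcal K_v(P(x),Q(y)),\tag{2.1}$$
and the *value* of the game is $v(\mathcal G)=v(x_0,y_0)$.

The right-hand side of (2.1) is a contraction in the supremum norm, so the solution exists and is unique. Call $Z\subseteq X\times Y$ *safe* if, for each $(x,y)\in Z$, we have $c(x,y)=0$ and some coupling of $P(x)$ and $Q(y)$ is supported in $Z$.

**Lemma 2.2.**

1. *The function $v$ vanishes on every safe set.*
2. *There is a Markov chain $(x_j,y_j)_{j\ge0}$, moving from each pair $(x,y)$ according to a coupling of $P(x)$ and $Q(y)$, such that $v(\mathcal G)=\sum_j\gamma^j\,\mathbb E\,c(x_j,y_j)$.*

*Proof.* The contraction preserves the closed set of nonnegative functions vanishing on a given safe set, which proves (1). For (2), choose an optimal coupling in (2.1) at each pair and unfold the equation. ∎

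### 2.1. Embedding a Game into the Distance

We first turn the cost into a Hamming distance. Give each $u\in X\cup Y$ a string $\chi(u)\in\{0,1\}^{3r}$ made of $r$ triples. For $x\in X$ the $k$-th triple is $(a,a,0)$, where $a=1$ if $\kappa(x)=k$ and $a=0$ otherwise. For $y\in Y$ it is $(1-b,0,b)$, where $b=c(k,\kappa(y))$. These triples differ in $1+2ab$ positions. Hence
$$\chi(x)\text{ and }\chi(y)\text{ differ in exactly }r+2c(x,y)\text{ positions.}\tag{2.2}$$

**Definition 2.3 (Attaching a game).** Let $s_0,s_1$ be states of a simple CTMC. To *attach* $\mathcal G$ to $(s_0,s_1)$, add the following states, all with exit rate $1$.

* For $i\in[3r]$ and $b\in\{0,1\}$, a *port* $(i,b)$ with label $i$, which moves to $s_b$.
* A copy of $X\cup Y$, with a label $*\notin[3r]$. With probability $1/2$, a state $u$ moves as in the game. With probability $1/2$, it moves to the port $(i,\chi(u)_i)$ for a uniformly random $i\in[3r]$.

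We fix the constants
$$\theta=\frac{\lambda^2}{6-3\lambda},\qquad\sigma=\frac{\lambda^2}{3r}.$$

**Theorem 2.4 (Product formula).** *After attaching $\mathcal G$ to $(s_0,s_1)$, all $x\in X$ and $y\in Y$ satisfy*
$$\delta_\lambda(x,y)=\big(\theta+\sigma\,v(x,y)\big)\cdot\delta_\lambda(s_0,s_1).$$

*Proof.* Let $D=\delta_\lambda(s_0,s_1)$. The ports $(i,0)$ and $(i,1)$ have distance $\lambda D$. The distributions $\tau(x)$ and $\tau(y)$ give the same mass to each label. By Lemma 1.3 and (2.2),
$$\begin{aligned}
\delta_\lambda(x,y)&=\frac\lambda2\,\mathcal K_{\delta_\lambda}(P(x),Q(y))+\frac{\lambda}{6r}\big(r+2c(x,y)\big)\lambda D\\
&=\gamma\,\mathcal K_{\delta_\lambda}(P(x),Q(y))+(1-\gamma)\theta D+\sigma D\,c(x,y).
\end{aligned}$$
This is a contractive equation on $X\times Y$, and by (2.1) the function $(\theta+\sigma v)D$ solves it. ∎

Let $\mathcal M_0$ consist of two absorbing states, whose two labels are used nowhere else. They form its *top pair*. Obtain $\mathcal M_{J+1}$ by attaching a new copy of $\mathcal G$ to the top pair of $\mathcal M_J$, and let the new copy of $(x_0,y_0)$ be its top pair.

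**Corollary 2.5.** *The CTMC $\mathcal M_J$ is $6rq$-simple and has $J(|\mathcal G|+6r)+2$ states. Its top pair has distance $(\theta+\sigma\,v(\mathcal G))^J$.*

### 2.2. The Undiscounted Case

Without discount, a feedback loop turns a large ratio into an additive gap close to $1$.

**Lemma 2.6.** *Let $\lambda=1$ and $J,l\ge1$, and let $D$ be the distance of the top pair of $\mathcal M_J$. From two copies of $\mathcal M_J$ and $2l+2$ further states one can build a $6rq$-simple CTMC with two states whose distance $x$ satisfies*
$$x=(2^l-1)\,D\,(1-x).$$

*Proof.* Let $(s,t)$ be the top pair. Write $u'$ and $u''$ for the two copies of a state $u$. Add states $p'_0,\dots,p'_l$ and $p''_0,\dots,p''_l$, all with the same new label. The states $p'_0,p''_0$ are absorbing. For $j\ge1$, the state $p'_j$ moves to $p'_{j-1}$ or $s'$, and $p''_j$ moves to $p''_{j-1}$ or $t''$, each with probability $1/2$. The formerly absorbing states of the first copy now move to $p'_l$, and those of the second copy to $p''_l$.

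Let $\hat\delta$ be the distance in the new chain, and let $x=\hat\delta(p'_l,p''_l)$. We claim that the functions
$$\varphi(u,w)=\hat\delta(u',w''),\qquad\psi(u,w)=x+(1-x)\,\delta_1(u,w)$$
agree on all pairs of states of $\mathcal M_J$. Both equal $1$ if the labels differ, and both equal $x$ if $u=w$ is absorbing in $\mathcal M_J$. The remaining pairs consist of equally labelled non-absorbing states, and there both functions satisfy $f(u,w)=\mathcal K_f(\tau(u),\tau(w))$.

Suppose that $\varphi-\psi$ has a positive maximum. At a maximizing pair, take a coupling that is optimal for $\psi$. The average of $\varphi-\psi$ under this coupling is at least the maximum, so all pairs in its support are maximizing. Thus the first components of the maximizing pairs form a set that is closed under transitions and has no absorbing state. This is impossible, since every state of $\mathcal M_J$ reaches an absorbing one. The same argument applies to $\psi-\varphi$, and the claim follows.

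By Lemma 1.3, $\hat\delta(p'_j,p''_j)=\frac12\hat\delta(p'_{j-1},p''_{j-1})+\frac12\hat\delta(s',t'')$. Since $\hat\delta(p'_0,p''_0)=0$, we obtain $x=(1-2^{-l})\big(x+(1-x)D\big)$, which rearranges to the stated equation. ∎

## 3. An Unconditional Lower Bound

We now simulate $O(n^2)$ steps of a RAM by a game of size $n\log^{O(1)}n$. A position in the computation has about $2\log n$ bits, and each chain stores half of them.

### 3.1. From Cube Programs to Games

Let $m$ be even and identify $U=\{0,1\}^m$ with $\{0,\dots,2^m-1\}$. Write $u=(u',u'')$ for the high and low halves of $u$. A map $g\colon U\to U$ is *split* if it has the form $g(u)=(g'(u'),g''(u''))$.

**Definition 3.1 (Cube program).** A *cube program* is a finite set of predicates on $U$, each defined by one rule of one of the forms
$$F(u)\leftarrow\varphi'(u')\wedge\varphi''(u''),\qquad F(u)\leftarrow F_1(g_1u)\vee F_2(g_2u),\qquad F(u)\leftarrow F_1(g_1u)\wedge F_2(g_2u).$$
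Rules of the first form are *basic*. The Boolean functions $\varphi',\varphi''$ and the split maps $g_1,g_2$ are given by tables with $2^{m/2}$ entries. Rules may be recursive. A fact $F(u)$ is *derivable* if it has a finite derivation.

**Lemma 3.2.** *From a cube program with $k$ predicates and a fact, one can build in linear time a game of type $(5,6)$ and size $O(k2^{m/2})$ whose value is positive if and only if the fact is derivable.*

*Proof.* Each chain has a looping state $\bot$ and states $(F,h,b)$, where $F$ is a predicate, $h\in\{0,1\}^{m/2}$, and $b\in\{1,2\}$. If $F$ is basic, the state moves to $\bot$. Otherwise, its *$i$-th child* is $(F_i,g_i'h,i)$ in the left chain and $(F_i,g''_ih,i)$ in the right chain. For a disjunction, the state moves to each child with probability $1/2$. For a conjunction, it moves to each child and to $\bot$ with probability $1/3$.

The state $\bot$ has its own colour. The colour of $(F,h,b)$ is $(b,f)$, where $f=1$ exactly when $F$ is basic and $h$ passes the test $\varphi'$ or $\varphi''$ of its side. A pair involving $\bot$ has cost $0$. Any other pair has cost $1$ exactly when its two values of $b$ differ or both its values of $f$ are $1$.

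Say that $((F,u',b),(F,u'',b))$ *represents* $F(u)$. We start the game from a pair representing the given fact, and show that $v$ is positive at a representing pair exactly when its fact is derivable.

Suppose that $F(u)$ is derivable, and use induction on the derivation. For a basic rule the cost is $1$. For a disjunction, let $F_i(g_iu)$ be the premise used. Every coupling pairs the $i$-th left child with some right child. Such a pair has positive value, by induction if the indices agree, and because its cost is $1$ if they do not. For a conjunction, every coupling puts mass at least $2/3-1/3$ on pairs of children, and all these pairs have positive value for the same reasons.

Conversely, consider the pairs that involve $\bot$ or represent an underivable fact. They have cost $0$, and we check that they form a safe set. For pairs involving $\bot$ and for basic rules, any coupling will do. For a disjunction, pair children with equal indices. For a conjunction, choose an underivable premise, pair its two children, and pair each remaining child with the opposite $\bot$. Lemma 2.2(1) finishes the proof. ∎

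It is convenient to compute with words. An *array program* has finitely many arrays indexed by $U$, whose cells are empty or hold a word of $W$ bits. Its input is a function $\iota\colon U\to\{0,1\}$ that vanishes for $u\ge2^{m/2}$.

A *clause* has a target $V[u]$, at most three sources $V_i[g_iu]$, and a Boolean circuit. Each $g_i$ is the identity, the flip of a fixed bit, or the decrement modulo $2^m$. From $u$, $\iota(u)$, and the contents of the sources, the circuit decides whether the clause applies and computes a word. If all sources are filled and the clause applies, this word is written to the target. All cells start empty, and clauses are applied until nothing changes. The program is *consistent* if no cell can receive two different words. Its *size* counts $m$, $W$, the arrays, and the gates of all clauses.

**Lemma 3.3.** *A consistent array program of size $s$, together with its input, can be translated in time $2^{m/2}s^{O(1)}$ into a cube program with $s^{O(1)}$ predicates. Among them are predicates $V_{k,b}$ such that $V_{k,b}(u)$ is derivable if and only if $V[u]$ is eventually filled and its $k$-th bit is $b$.*

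*Proof.* For each gate of each clause, take two predicates, expressing that its value at $u$ is $0$ and that it is $1$. A negation exchanges the two, and De Morgan's laws give monotone rules for the other gates.

The values of the bits of $u$ and of $\iota(u)$ are disjunctions of basic tests. The bits of a source are read from the predicates of its array at $g_iu$. Bit flips are split. The decrement equals the split map $(u',u''-1)$ if $u''\ne0$, and the split map $(u'-1,u''-1)$ if $u''=0$, so basic tests select between the two.

A source is filled if its first bit is $0$ or is $1$. Let $V_{k,b}(u)$ be the disjunction, over the clauses with target $V$, of the statement that all sources are filled, the clause applies, and output bit $k$ is $b$.

By induction on derivations, every derivable $V_{k,b}(u)$ agrees with the final contents, and every derivable gate fact at $u$ is correct provided that all sources of its clause at $u$ are eventually filled. Conversely, induction on the order of the writes shows that all bits of filled cells are derivable. ∎

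### 3.2. Simulating Random Access

Following [Hea23], we first arrange that each stored word is read at most once.

**Lemma 3.4.** *Fix a deterministic program running in time $O(n^2)$. From an input of $n$ bits one can compute, in time $n\log^{O(1)}n$, an even $m$ with $n\le2^{m/2}=O(n\log n)$, a function $\iota$ as above, and a word $Z_0$ and a circuit $\mathrm{Next}$ of size $\log^{O(1)}n$, with the following properties. Let $T=2^{m-1}$, and define records $Z_0,\dots,Z_{T-1}$ by*
$$Z_{t+1}=\mathrm{Next}(Z_t,\iota(t+1),\mathrm{ans}_t).$$

1. *Each $Z_t$ contains an address $a_t\in U$. Either $a_t\le t$ and $\mathrm{ans}_t=Z_{a_t}$ (a real request), or $a_t=T+t$ and $\mathrm{ans}_t=0$ (a dummy request).*
2. *The addresses $a_t$ are pairwise distinct.*
3. *The first bit of $Z_{T-1}$ is $1$ if and only if the program accepts.*

*Proof.* Represent the memory by a binary trie of depth $w$. Each node is stored in a record, a pointer is the index of that record, and a null pointer stands for a subtree of zeros. A record also holds its index, the registers, the control state, the root pointer, and a buffer for $w+1$ nodes.

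To access a cell, request the existing nodes on its path from the root downwards, and keep them in the buffer. Then write updated copies of all nodes of the path into the next $w+1$ records, from the leaf upwards. The requested nodes are no longer reachable from the new root, so they are never requested again. All other steps make dummy requests.

Pad each instruction to the same number $K=O(\log n)$ of steps. Start with $n$ store instructions that load the input bits from $\iota$, and idle after the program halts. Let $m$ be the least even number such that $2^{m/2}>Kn$ and $2^{m-1}$ exceeds the bound $O(Kn^2)$ on the number of steps. Records have $O(\log^2n)$ bits, and each step is computable in time polynomial in this length. This gives the circuit. ∎

We next route request $t$ from position $t$ to position $a_t$, changing one bit at a time. For $0\le j\le m$, let $\pi_j(t)\in U$ have the same $j$ leading bits as $a_t$, and let its other $m-j$ bits count the $t'<t$ for which $a_{t'}$ also has these leading bits. Since the addresses are distinct, the count is below $2^{m-j}$. Each $\pi_j$ is injective, $\pi_0(t)=t$, and $\pi_m(t)=a_t$.

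For $j<m$, let $b_j(t)$ be the $(j+1)$-st leading bit of $a_t$. For $0\le i\le m$, let $\pi_{j,i}(t)$ take its $i$ low bits from $\pi_{j+1}(t)$ and its other bits from $\pi_j(t)$.

**Lemma 3.5.** *Each map $t\mapsto(b_j(t),\pi_{j,i}(t))$ is injective.*

*Proof.* Suppose that $t\le t'$ have the same image. Then $a_t$ and $a_{t'}$ share their $j+1$ leading bits. The differences $\pi_j(t')-\pi_j(t)$ and $\pi_{j+1}(t')-\pi_{j+1}(t)$ count the times in $[t,t')$ whose addresses share $j$, respectively $j+1$, of these bits. Hence the second difference is nonnegative and at most the first. The first is below $2^i$, because the high bits agree. The second is a multiple of $2^i$, because the low bits agree. So the second is zero, and $t=t'$. ∎

**Lemma 3.6.** *In the setting of Lemma 3.4, one can construct in time $\log^{O(1)}n$ a consistent array program that, on input $\iota$, fills an array $Z$ with $Z[t]=Z_t$ for all $t<T$.*

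*Proof.* We specify the intended contents first. For each $t<T$, let $Z[t]=Z_t$ and
$$A_j[\pi_j(t)]=a_t,\qquad N_j[\pi_j(t)]=(n_0,n_1),\qquad B_{j,i,b_j(t)}[\pi_{j,i}(t)]=(a_t,\pi_{j+1}(t)).$$
Here $n_b$ counts the $t'\le t$ whose address starts with the $j$ leading bits of $a_t$ followed by $b$. We call the second component of a $B$-cell its *destination*. If request $t$ is real, let also
$$\bar A_j[\pi_j(t)]=\bar B_{j,i,b_j(t)}[\pi_{j,i}(t)]=Z_{a_t}.$$
All other cells are intended to stay empty. These contents are well defined by Lemma 3.5.

In the following clauses, $0\le i,j<m$ and $b\in\{0,1\}$. Bit $i$ is the bit of weight $2^i$, and $u^\circ$ ranges over $u$ and $u$ with bit $i$ flipped. Alternatives stand for separate clauses.

1. $Z[0]$ gets $Z_0$. For $0<u<T$, the cell $Z[u]$ gets $\mathrm{Next}(Z[u-1],\iota(u),0)$ if the request in $Z[u-1]$ is a dummy, and $\mathrm{Next}(Z[u-1],\iota(u),\bar A_0[u-1])$ if it is real.
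2. $A_0[u]$ gets the address in $Z[u]$.
3. If $b$ is the $(j+1)$-st leading bit of $A_j[u]$, then $N_j[u]$ gets the result of incrementing component $b$ of a pair. The pair is $(0,0)$ if the $m-j$ low bits of $u$ are zero, and $N_j[u-1]$ otherwise.
4. For the same $b$, the cell $B_{j,0,b}[u]$ gets $(A_j[u],d)$. Here $d$ consists of the $j+1$ leading bits of $A_j[u]$ followed by $n_b-1$, where $N_j[u]=(n_0,n_1)$.
5. $B_{j,i+1,b}[u]$ gets $B_{j,i,b}[u^\circ]$ if the destination of the latter agrees with $u$ in bit $i$.
6. $A_{j+1}[u]$ gets the address in $B_{j,m,b}[u]$.
7. $\bar A_m[u]$ gets $Z[u]$ if $A_m[u]$ is filled.
8. $\bar B_{j,m,b}[u]$ gets $\bar A_{j+1}[u]$ if $B_{j,m,b}[u]$ is filled.
9. $\bar B_{j,i,b}[u]$ gets $\bar B_{j,i+1,b}[u^\circ]$ if the destination of $B_{j,i,b}[u]$ agrees with $u^\circ$ in bit $i$.
10. $\bar A_j[u]$ gets $\bar B_{j,0,b}[u]$.

Each clause, applied to intended contents, writes intended contents. For clause 3, note that $\pi_j(t)-1$ is the position of the previous request with the same $j$ leading bits, when there is one. Clause 5 passes from $\pi_{j,i}(t)$ to $\pi_{j,i+1}(t)$. In clauses 8 and 9, the two sources belong to the same request, by the injectivity of $\pi_{j+1}$ and by Lemma 3.5. The other cases are immediate. Thus the program is consistent.

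Finally, all intended cells are filled, by induction on $t$. Once the cells of earlier requests are filled, clause 1 fills $Z[t]$, and clauses 2–6 carry request $t$ to position $a_t$. If the request is real, then $Z[a_t]$ is filled because $a_t\le t$, and clauses 7–10 carry the answer back to $\bar A_0[t]$. ∎

We can now prove the main theorem of this section.

**Theorem 3.7 (Exact computation).** *Every language decidable in deterministic time $O(n^2)$ reduces in time $n\log^{O(1)}n$ to the following problem: given a $180$-simple CTMC and two states $s,t$, decide whether*
$$\delta_\lambda(s,t)>\frac{\lambda^2}{6-3\lambda}.$$
*Consequently, for every $\varepsilon>0$, no deterministic word RAM solves this problem on $n$-state chains in time $O(n^{2-\varepsilon})$.*

*Proof.* By Lemmas 3.4, 3.6, and 3.3, acceptance is equivalent to the derivability of one fact in a cube program with $\log^{O(1)}n$ predicates and $2^{m/2}=O(n\log n)$. Lemma 3.2 gives a game $\mathcal G$ of type $(5,6)$ and size $n\log^{O(1)}n$ that has positive value exactly when the input is accepted. By Corollary 2.5, the top pair of $\mathcal M_1$ has distance $\theta+\sigma v(\mathcal G)$. This is the reduction.

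An algorithm running in time $O(n^{2-\varepsilon})$, where we may take $\varepsilon<1$, would decide the language of Fact 1.4 in time $n^{2-\varepsilon}\log^{O(1)}n$. This is a contradiction. ∎

## 4. Hardness of Approximation

The positive values in Section 3 can be exponentially small, so Theorem 3.7 says nothing about moderate accuracy. In this section we build a game whose value is either zero or at least an arbitrarily small inverse power of its size.

In the *Orthogonal Vectors* problem we are given two lists of $N$ Boolean vectors. The question is whether some vector of the first list and some vector of the second have disjoint supports.

**Definition 4.1 (OVH).** The *Orthogonal Vectors Hypothesis* states that for every $\varepsilon>0$ there is a $C$ such that no bounded-error randomized algorithm solves the problem in dimension $\lceil C\log N\rceil$ in time $O(N^{2-\varepsilon})$.

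OVH follows from SETH for randomized algorithms [Wil05, IPZ01].

### 4.1. A Game with a Large Gap

A chain that picks a uniformly random vector meets a given one only with probability $1/N$, whatever the coupling does. We therefore let the coupling prove that an algebraic sum over all pairs is zero. The protocol keeps its messages of constant length, and each chain remembers only slightly more than $\log N$ bits of challenges.

**Lemma 4.2.** *For all $C\ge1$ and $\zeta>0$ there are $r,q$ and a randomized algorithm with the following properties. Given an Orthogonal Vectors instance of dimension $\lceil C\log N\rceil$, it outputs in time $O(N^{1+\zeta})$ a game $\mathcal G$ of type $(r,q)$.*

1. *If there is no orthogonal pair, then $v(\mathcal G)=0$.*
2. *Otherwise, $v(\mathcal G)=\Omega(N^{-\zeta})$ with probability at least $1/2$.*

*Proof.* Choose an integer $B$, and then an integer $h\ge2$, so large that
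$$\frac CB+\frac{\log 4B}{\log h}<\zeta,\qquad\Big(\frac CB+\frac2{\log h}\Big)\log\frac2{\gamma^2}\le\zeta.\tag{4.1}$$
Fix a prime $p$ with $2Bh\le p\le4Bh$ and a set $H\subseteq\mathbb F_p$ of size $h$. Let $k=\lceil\log_hN\rceil$ and $e=\lceil(C\log N)/B\rceil$. By repeating vectors, index both lists by $H^k$. By adding zero coordinates, divide each vector into $B$ blocks of $e$ bits.

*Arithmetization.* For $l\in[B]$ and $i\in\{0,1\}^e$, let $f_{l,i}(x)\in\{0,1\}$ indicate that block $l$ of vector $x$ of the first list equals $i$. Let $g_{l,i}(y)$ indicate that block $l$ of vector $y$ of the second list is orthogonal to $i$.

Draw independent uniform $a_x,b_y\in\mathbb F_p$ for $x,y\in H^k$. Multiply each $f_{1,i}(x)$ by $a_x$, and each $g_{1,i}(y)$ by $b_y$. Extend all these functions to polynomials on $\mathbb F_p^k$ of degree below $h$ in each variable, and put
$$F(x,y)=\prod_{l=1}^B\ \sum_{i\in\{0,1\}^e}f_{l,i}(x)\,g_{l,i}(y),\qquad\Sigma=\sum_{x,y\in H^k}F(x,y).$$
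Then $F$ has degree below $Bh$ in each variable, and $\Sigma$ is the sum of $a_xb_y$ over the orthogonal pairs. If there are none, $\Sigma=0$. Otherwise $\Sigma$ is a nonzero quadratic polynomial in the random weights, and it vanishes with probability at most $2/p\le1/2$. It thus suffices to build a game with value $0$ if $\Sigma=0$, and value $\Omega(N^{-\zeta})$ if $\Sigma\neq0$.

*The protocol.* There are $R=2k+e$ rounds. In round $j$, a message $m_j$ is sent, and then a uniformly random challenge $z_j$ is drawn.

* For $j\le2k$, the message is a univariate polynomial of degree below $Bh$, and $z_j\in\mathbb F_p$.
* For $j>2k$, the message is a function $\{0,1\}\to\mathbb F_p^B$, and $z_j\in\{0,1\}$.

Write $x=(z_1,\dots,z_k)$, $y=(z_{k+1},\dots,z_{2k})$, and $i=(z_{2k+1},\dots,z_R)$. Define
$$T_j(m)=\begin{cases}\sum_{u\in H}m(u)&\text{if }j\le2k,\\ \prod_{l=1}^B\big(m(0)_l+m(1)_l\big)&\text{if }j=2k+1,\\ m(0)+m(1)&\text{if }j>2k+1.\end{cases}$$
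The tests are
$$T_1(m_1)=0,\qquad T_j(m_j)=m_{j-1}(z_{j-1})\quad(1<j\le R),\tag{4.2}$$
$$m_R(z_R)=\big(f_{l,i}(x)\,g_{l,i}(y)\big)_{l\in[B]}.\tag{4.3}$$

The *true messages* depend only on the earlier challenges. For $j\le2k$ they are
$$m^*_j(z)=\sum_{u\in H^{2k-j}}F(z_1,\dots,z_{j-1},z,u).$$
For $j>2k$, let $m^*_j(z)$ be the sum of the vectors $(f_{l,u}(x)g_{l,u}(y))_{l}$ over all $u\in\{0,1\}^e$ that begin with $z_{2k+1},\dots,z_{j-1},z$. By construction $T_1(m^*_1)=\Sigma$, and the true messages pass all the other tests.

*The game.* Each round takes two steps of both chains. In step $2j-1$, each chain draws a uniform *share* in $\mathbb F_p^{Bh}$. The difference of the two shares is the message $m_j$. It is read as a list of coefficients if $j\le2k$, and through its first $2B$ coordinates otherwise.

In step $2j$, the challenge is drawn. For $j\le k$ the left chain draws it, while the right chain only advances its step counter. For $k<j\le2k$ the roles are exchanged. For $j>2k$ each chain draws a fair bit, and $z_j$ is the bit of the left chain.

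A state records the step number, the challenges drawn by its own chain, and its last two shares. After step $2R$, each chain moves to a looping state, where no further cost is incurred.

A pair of states has cost $1$ exactly when a test that is due fails. The $j$-th test in (4.2) is due after step $2j-1$. For $j>2k$, the equality of the two new bits is tested after step $2j$. Test (4.3) is due after step $2R$, with each chain using its own bits for $i$.

To express this cost, let the colour of a state consist of the kind of tests due, its last two shares, and its own last challenge. After step $2R$, the colour also includes the $B$ values $f_{l,i}(x)$ or $g_{l,i}(y)$. There are constantly many kinds of tests, so the number of colours is constant. All probabilities are multiples of $1/q$ for $q=2p^{Bh}$.

Each chain has $O(Rp^k2^e)$ states. All polynomials can be tabulated on $\mathbb F_p^k$ in time $p^k2^e\log^{O(1)}N$, by interpolating one variable at a time. Since
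$$p^k2^e=O\big(N^{1+\log(4B)/\log h+C/B}\big),$$
the bound on the running time follows from (4.1).

*The case $\Sigma=0$.* Couple the shares so that their difference is $m^*_j$, and couple the fair bits identically. These are couplings, because $m^*_j$ is determined by the current pair of states and a translate of a uniform share is uniform. No test fails, so the pairs reached form a safe set. By Lemma 2.2(1), $v(\mathcal G)=0$.

*The case $\Sigma\ne0$.* Consider the chain of pairs from Lemma 2.2(2). Conditionally on its history up to step $2j-1$, which determines $m_j$ and $m_j^*$, the challenge $z_j$ is uniform. Let $E_j$ be the event that one of the first $j$ tests in (4.2) fails, or $m_j(z_j)\ne m^*_j(z_j)$. Let $E_0$ be the sure event.

Suppose that $E_{j-1}$ holds and that the first $j$ tests in (4.2) pass. Then $T_j(m_j)\ne T_j(m^*_j)$, where for $j=1$ we use $\Sigma\ne0$. Hence $m_j\ne m^*_j$. Two distinct messages differ on at least half of the challenges: this is clear for bits, and it follows from $p\ge2Bh$ for polynomials. Thus $\Pr(E_j)\ge\Pr(E_{j-1})/2$, and $\Pr(E_R)\ge2^{-R}$.

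On $E_R$, a test in (4.2) fails, or two bits differ, or (4.3) fails. So a cost is incurred by step $2R$. By (4.1),
$$v(\mathcal G)\ge\gamma^{2R}\,2^{-R}=\Omega(N^{-\zeta}).\qquad∎$$

### 4.2. Amplifying the Gap

Below, an algorithm receives a $q$-simple CTMC with $n$ states and two states $s,t$. It may be randomized, and it must succeed with probability at least $2/3$.

**Theorem 4.3 (Approximation).** *Assume OVH, and let $\varepsilon,\eta>0$ and $0<\alpha<1/2$. There is a constant $q$ for which the following hold.*

1. *No algorithm running in time $O(n^{2-\varepsilon})$ approximates $\delta_\lambda(s,t)$ with additive error $n^{-\eta}$.*
2. *No algorithm running in time $O(n^{2-2\alpha-\varepsilon})$ approximates $\delta_\lambda(s,t)$ within a factor $2^{n^\alpha}$.*
3. *For $\lambda=1$, no algorithm running in time $O(n^{2-2\alpha-\varepsilon})$ distinguishes $\delta_1(s,t)\le2^{-n^\alpha}$ from $\delta_1(s,t)\ge1-2^{-n^\alpha}$.*

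*Proof.* We may assume that $\varepsilon<1-2\alpha$. Let $C$ be the constant that OVH gives for $\varepsilon/2$. Choose $0<\zeta<\eta$ with $(1+3\zeta)(2-\varepsilon)\le2-\varepsilon/2$. Build the game of Lemma 4.2, and pad it with unreachable states to size $\Theta(N^{1+\zeta})$.

We show that each of the three algorithms would distinguish $v(\mathcal G)=0$ from $v(\mathcal G)=\Omega(N^{-\zeta})$ in time $O(N^{2-\varepsilon/2})$. A constant number of repetitions then contradicts OVH.

(1) The chain $\mathcal M_1$ has $n=\Theta(N^{1+\zeta})$ states. Its top pair has distance $\theta$ or $\theta+\Omega(N^{-\zeta})$, and $n^{-\eta}=o(N^{-\zeta})$. The running time is $O(N^{(1+\zeta)(2-\varepsilon)})$.

(2) Put $\beta=(\alpha+2\zeta)/(1-\alpha)$ and $\xi=1+\zeta+\beta$. Direct calculation gives
$$\beta-\zeta-\alpha\xi=\zeta(1-\alpha)>0,\qquad\xi\le\frac{1+3\zeta}{1-\alpha}.$$
Take $J=\lceil N^\beta\rceil$, so that $\mathcal M_J$ has $n=\Theta(N^\xi)$ states. The running time is as required, because
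$$\xi(2-2\alpha-\varepsilon)\le(1+3\zeta)(2-\varepsilon).$$
Let $K=\lceil N^{\beta'}\rceil$, where $\alpha\xi<\beta'<\beta-\zeta$. Then $n^\alpha=o(K)$. By Corollary 2.5, for large $N$ the distance $D$ of the top pair satisfies
$$D=\theta^J\qquad\text{or}\qquad D\ge\theta^J\big(1+\Omega(N^{-\zeta})\big)^J\ge2^{4K}\theta^J,\tag{4.4}$$
in the two cases respectively. An approximation is at most $2^K\theta^J$ in the first case and at least $2^{3K}\theta^J$ in the second. Its logarithm separates the two.

(3) Here $\theta=1/3$. Keep $J$ and $K$, and let $l$ be an integer within $1$ of $J\log3-2K$. As $K=o(J)$, for large $N$ we have $l\ge1$ and
$$2^{-3K}\le(2^l-1)\,\theta^J\le2^{-K}.$$
The chain of Lemma 2.6 still has $\Theta(N^\xi)$ states. By (4.4), its distance $x$ satisfies $x/(1-x)\le2^{-K}$ in the first case and $x/(1-x)\ge2^K$ in the second. Hence $x\le2^{-K}$ or $x\ge1-2^{-K}$, respectively. ∎

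**Remark 4.4 (Optimality of iteration).** For $\lambda<1$, the operator $\Delta_\lambda$ is a $\lambda$-contraction [BBLM17]. Iterating it gives all distances of a $q$-simple CTMC with error $n^{-\eta}$ in $O(n^2\log n)$ arithmetic operations. So the exponent in Theorem 4.3(1) is optimal: in the worst case, one pair is essentially as expensive as all pairs.

**Remark 4.5 (Additive label costs).** In reinforcement learning and optimal transport, the usual metric is, up to scaling, the solution of
$$d(s,t)=|\ell(s)-\ell(t)|+\lambda\,\mathcal K_d(\tau(s),\tau(t)),$$
with real labels and $\lambda<1$ [FPP04, CJN+24]. Theorem 3.7 and parts (1) and (2) of Theorem 4.3 hold for this metric too. Take $*=0$, and let the two states of $\mathcal M_0$ loop, with labels that differ by $1-\lambda$. In each attached copy, differently labelled states have distance at least $1$. Couplings that preserve labels bound the distances on $X\times Y$ by $(\theta+\sigma v)D\le D\le1$. The exchange argument of Lemma 1.3 therefore applies, and Theorem 2.4 is unchanged.

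## 5. Conclusions and Future Work

On sparse Markov chains, deciding whether a distance is zero takes almost linear time. We proved that comparing it with a suitable positive constant takes almost quadratic deterministic time, without any assumption. Under SETH, almost quadratic time is also needed for every polynomial approximation factor, even with randomization. The savings of on-the-fly methods must therefore come from the structure of particular models, and bounded out-degree is not enough.

Three questions remain. We do not know a matching upper bound on the bit complexity of the exact problem. Theorem 4.3 excludes almost linear algorithms for factors up to $2^{n^{1/2-\varepsilon}}$, and leaves larger factors open. Finally, it would be useful to identify natural classes of CTMCs on which a single distance can be computed in almost linear time.
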